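\documentclass[a4paper,UKenglish]{lipics-v2021}
\nolinenumbers
\hideLIPIcs
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\TA}{\mathsf{TA}}
\newcommand{\Sen}{\mathsf{Sen}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\red}{\mathord{\upharpoonright}}
\newcommand{\tr}[1]{\stackrel{#1}{\Longrightarrow}}
\newcommand{\Cov}{\mathsf{C}}
\newcommand{\minisec}[1]{\par\addvspace{\smallskipamount}\noindent\textit{#1}.\enspace}

\title{Transition Algebras, Arbitrary Signatures, and the Exact Range of Completeness}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}

\begin{document}
\keywords{Transition algebra, completeness, infinitary calculi, forcing, compactness}
\maketitle

\begin{abstract}
Hashimoto, G\u{a}in\u{a} and \c{T}u\c{t}u proved that their calculus for transition algebra is complete over countable signatures, and showed that it is incomplete in general. We add one rule, which performs many case analyses at once, and prove completeness over all signatures. We then determine exactly how many simultaneous analyses are needed. Consider a signature of infinite cardinality $\lambda$ with a sort and a transition label. The calculus that allows fewer than $\kappa$ of them is complete if and only if every open cover of $\omega^\lambda$ has a subcover of cardinality below $\kappa$, where only covers of cardinality below $\lambda$ count if $\lambda$ has countable cofinality. The original theorem is the case $\kappa=\lambda=\omega$. For $\kappa$ below the first weakly inaccessible cardinal, the condition says that the signature is a countable union of sets of cardinality below $\kappa$. A single $\kappa$ serves all signatures if and only if it is $\omega_1$-strongly compact. All results are proved in ZFC.
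\end{abstract}

\section{Introduction}

Transition algebra ($\TA$) was introduced by Hashimoto, G\u{a}in\u{a} and \c{T}u\c{t}u~\cite{HGT} as a foundation for specification languages that are executed by rewriting. It equips many-sorted first-order logic, where sorts may be empty, with labelled transitions and with their compositions, unions and iterations. The main theorem of~\cite{HGT} states that a natural calculus $\vdash$, whose rules have countably many premises, is complete over countable signatures. Hashimoto and G\u{a}in\u{a}~\cite{HG} subsequently proved downward L\"owenheim--Skolem and omitting types theorems, studied the failure of compactness, and extended the calculus to constructor-based and finite models. We know of no earlier completeness theorem for $\TA$ over uncountable signatures.

\minisec{Motivation}
Uncountable signatures appear as soon as one names the elements of an uncountable model or labels transitions by real numbers. For such signatures $\vdash$ is incomplete: a derivation uses only countably many hypotheses, whereas a semantic consequence may need uncountably many~\cite{HGT}. This raises two questions. What must be added to the calculus to make it complete? And how much of it is needed for a given signature?

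\minisec{Simultaneous elimination}
The elimination rules of $\vdash$ analyse one sentence at a time, by choosing a disjunct, a witness, or the length of a path. We let $\vdash^\kappa$ be the calculus that may analyse fewer than $\kappa$ sentences in one step, so that $\vdash^\omega$ is $\vdash$. Our results are as follows.
\begin{enumerate}
\item The calculus $\vdash^\kappa$ is complete over every signature that is a countable union of sets of cardinality below $\kappa$. Without a bound on $\kappa$, it is complete over all signatures (Theorem~\ref{th:complete}).
\item For every $\kappa$ and every signature, we characterize when $\vdash^\kappa$ is complete. Apart from degenerate signatures, the answer depends only on the cardinality $\lambda$ of the signature, and it is a covering property of the space $\omega^\lambda$ (Theorem~\ref{th:exact}).
\item The bound in the first result is optimal for all $\kappa$ below the first weakly inaccessible cardinal (Corollary~\ref{cor:small}). A fixed $\kappa$ suffices for all signatures exactly when it is $\omega_1$-strongly compact (Corollary~\ref{cor:global}).
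\end{enumerate}

\minisec{Infinitary logics and powers of $\omega$}
The idea behind the new rule comes from infinitary logic: compare the distributivity axioms of Karp~\cite{Karp} and the simultaneous inferences of Maehara and Takeuti~\cite{MT}. The special role of countable cofinality in model existence arguments is also classical; see Green~\cite{Green}. On the topological side, Mycielski~\cite{Myc} proved that powers of $\omega$ are as incompact as possible below the first weakly inaccessible cardinal. Lipparini~\cite{Lip} matched their covering properties with compactness properties of $\mathcal L_{\omega_1,\omega}$, and Bagaria and Magidor~\cite{BM} characterized $\omega_1$-strong compactness by products of Lindel\"of spaces.

Those results concern the number of hypotheses that a consequence needs. They do not settle the completeness of $\vdash^\kappa$, because one application of the new rule can have $2^{<\kappa}$ premises and may use far more than $\kappa$ hypotheses. Our main task is to turn any relevant failure of compactness into an unsatisfiable theory that $\vdash^\kappa$ cannot refute, without enlarging the signature.

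\minisec{Forcing}
We use forcing in both directions. A consistent theory determines a family of conditions, in the spirit of the syntactic forcing of~\cite{HGT}, and any pointwise limit of these conditions describes a model. Conversely, a sufficiently extendible family without a limit determines an unsatisfiable theory, which set-theoretic forcing shows to be consistent. The covering lemma used in both directions follows the pattern of the theorems of Solovay~\cite{Sol} and Silver~\cite{Sil} on singular cardinals, and relies on a theorem of Shelah~\cite{She}.

\section{Transition algebra}\label{sec:ta}

We recall the logic of~\cite{HGT} and fix our conventions.

\minisec{Signatures}
A signature $\Sigma=(S,F\supseteq M,L)$ has a set $S$ of sorts, a set $F$ of sorted function symbols, a subset $M$ of \emph{monotonic} symbols, and a set $L$ of labels. Its cardinality is $|\Sigma|=|S|+|F|+|L|$. Morphisms map sorts, function symbols and labels, preserving arities and monotonicity. A \emph{subsignature} keeps some of the symbols, together with the sorts they require, and inherits monotonicity. We write $\Sigma[C]$ for the extension of $\Sigma$ by a set $C$ of new constants.

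\minisec{Models}
A model $\A$ is a many-sorted algebra, possibly with empty carriers, that has a binary relation $\ell^\A_s$ on the carrier of $s$ for each label $\ell$ and sort $s$. Monotonic symbols must preserve these relations in each argument separately.

\minisec{Sentences}
Actions and sentences are generated by
\[
a ::= \ell \mid a;a \mid a\cup a \mid a^*,
\qquad
\phi ::= t=u \mid t\tr{a}u \mid \neg\phi \mid \textstyle\bigvee\Phi \mid \exists X\,\phi'.
\]
Here $t,u$ are ground terms of one sort, $\Phi$ is a finite set of sentences, $X$ is a finite set of variables, and $\phi'$ is a $\Sigma[X]$-sentence. We put $\bot=\bigvee\emptyset$ and use the usual derived connectives. The action $a^n$ is the $n$-fold composite of $a$, and $t\tr{a^0}u$ means $t=u$. Bound variables are renamed to avoid clashes, and a sentence is identified with its translations along inclusions.

\minisec{Satisfaction relation}
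The three operations on actions denote composition, union and reflexive transitive closure. Connectives and quantifiers have their classical meaning. A model satisfies the translation of a sentence along a morphism if and only if its reduct satisfies the sentence~\cite{HGT}. We write $\Gamma\models_\Sigma\phi$ for semantic consequence.

Throughout, $\kappa$ and $\lambda$ are infinite cardinals. A set is \emph{$\kappa$-small} if it is a countable union of sets of cardinality below $\kappa$. Equivalently, its cardinality is below $\kappa$, or equals $\kappa$ and $\cf\kappa=\omega$. Thus $\omega$-small means countable.

\section{Entailment relations}\label{sec:ent}

A sentence is \emph{compound} if it has one of the forms in the table below. Each compound sentence $\psi$ has a finite set $C_\psi$ of new \emph{witness constants} and a countable list of \emph{cases}, which are finite sets of $\Sigma[C_\psi]$-sentences.
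\[
\begin{array}{lll}
\psi & C_\psi & \text{cases}\\ \hline
\bigvee\Phi & \emptyset & \{\phi\}\ \text{ for }\phi\in\Phi\\
\exists X\,\phi & \{c_x\mid x\in X\} & \{\phi[c_x/x]_{x\in X}\}\\
t\tr{a;b}u & \{c\} & \{t\tr{a}c,\ c\tr{b}u\}\\
t\tr{a\cup b}u & \emptyset & \{t\tr{a}u\}\ \text{ and }\ \{t\tr{b}u\}\\
t\tr{a^*}u & \emptyset & \{t\tr{a^n}u\}\ \text{ for }n<\omega
\end{array}
\]
A model satisfies $\psi$ if and only if one of its expansions to $\Sigma[C_\psi]$ satisfies one of the cases.

\subsection{The original calculus}

The relation $\vdash$ of~\cite{HGT} is the least signature-indexed relation between sets of sentences that is closed under the following sound rules.
\begin{itemize}
\item \emph{Structural rules.} $\Gamma\vdash\Phi$ holds if $\Phi\subseteq\Gamma$, and also if $\Gamma\vdash\phi$ for all $\phi\in\Phi$. The relation is transitive and is preserved by translation along signature morphisms.
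\item \emph{Basic rules.} Equality is an equivalence, compatible with function symbols and with transitions $t\tr{\ell}u$. Monotonic symbols preserve such transitions in each argument.
\item \emph{Introduction rules.} A disjunction follows from any disjunct, and $\exists X\,\phi$ from any ground instance of $\phi$. The transition $t\tr{a;b}u$ follows from $t\tr{a}v$ and $v\tr{b}u$. The transitions $t\tr{a\cup b}u$ and $t\tr{a^*}u$ follow from any of their cases.
\item \emph{Negation rules.} $\phi$ follows from $\neg\neg\phi$ and from $\bot$. Moreover, $\Gamma\vdash\neg\phi$ iff $\Gamma\cup\{\phi\}\vdash\bot$.
\item \emph{Elimination rules.} For $\psi$ compound and not existential, $\Gamma\vdash_\Sigma\gamma$ follows from $\Gamma\vdash_\Sigma\psi$ together with $\Gamma\cup K\vdash_{\Sigma[C_\psi]}\gamma$ for all cases $K$ of $\psi$. Finally, $\Gamma\cup\{\exists X\,\phi\}\vdash_\Sigma\gamma$ iff $\Gamma\cup\{\phi\}\vdash_{\Sigma[X]}\gamma$.
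\end{itemize}
Weakening, cut and $\vdash\phi\vee\neg\phi$ are derived in the usual way.

\subsection{Simultaneous elimination}

Let $\Psi$ be a set of compound $\Sigma$-sentences. Choose the sets $C_\psi$, for $\psi\in\Psi$, pairwise disjoint, and let $C_\Psi$ be their union. A \emph{selection} $e$ picks one case of each $\psi\in\Psi$, and $K_e$ is the union of the cases picked.

\begin{definition}[Simultaneous elimination]
The relation $\vdash^\kappa$ is the least one closed under the rules of $\vdash$ and the rule
\[
(\mathit{Elim}_\kappa)\quad
\frac{\Gamma\vdash_\Sigma\Psi\qquad \Gamma\cup K_e\vdash_{\Sigma[C_\Psi]}\gamma\ \text{ for all selections }e}{\Gamma\vdash_\Sigma\gamma}
\qquad\text{where }|\Psi|<\kappa .
\]
We let $\vdash^\infty$ be the union of all $\vdash^\kappa$. A set $\Gamma$ is \emph{$\kappa$-consistent} over $\Sigma$ if $\Gamma\not\vdash^\kappa_\Sigma\bot$. We call $\vdash^\kappa$ \emph{complete over $\Sigma$} if $\Gamma\models_\Sigma\phi$ implies $\Gamma\vdash^\kappa_\Sigma\phi$ for all $\Gamma$ and $\phi$.
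\end{definition}

Derivations are still well-founded trees, and sentences are still finite. By the negation rules, $\vdash^\kappa$ is complete over $\Sigma$ if and only if every $\kappa$-consistent set of $\Sigma$-sentences has a model.

\begin{proposition}[Soundness and conservativity]\label{prop:sound}
Every $\vdash^\kappa$ is sound, and ${\vdash^\omega}={\vdash}$.
\end{proposition}

\begin{example}
Let $\Gamma$ say that each state has at most one $\ell$-successor, that the constants $c_\alpha$ ($\alpha<\omega_1$) are pairwise distinct, and that $c_0\tr{\ell^*}c_\alpha$ for all $\alpha$. Every countable subset of $\Gamma$ has a model, so $\Gamma\not\vdash\bot$. Now eliminate all the starred sentences at once. Each selection assigns the same length to two different constants, and a finite derivation then shows them to be equal. Hence $\Gamma\vdash^{\omega_2}\bot$.
\end{example}

\section{Forcing}\label{sec:forcing}

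In this section we reduce completeness to a combinatorial question. An \emph{assignment} on a set $I$ is a partial function from $I$ to $\omega$.

\begin{definition}[Families of conditions]
Let $W$ be a non-empty set of assignments on $I$.
\begin{enumerate}
\item $W$ \emph{reaches} $J\subseteq I$ if every $p\in W$ has an extension $q\in W$ with $J\subseteq\dom q$.
\item A \emph{limit} of $W$ is an $x\in\omega^I$ each of whose finite restrictions is included in a member of $W$.
\item $W$ is \emph{$\kappa$-layered} if $I$ is the union of a chain $I_0\subseteq I_1\subseteq\cdots$ such that $W$ reaches every $J\subseteq I_n$ with $|J|<\kappa$, for every $n$.
\item $W$ is \emph{$\kappa$-hard} if it reaches every $J\subseteq I$ with $|J|<\kappa$, but has no limit.
\end{enumerate}
\end{definition}

A $\kappa$-hard family is also $\mu$-hard for every infinite $\mu\le\kappa$.

\subsection{From limits to models}

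\begin{lemma}[Term models]\label{lem:term}
A set $H\subseteq\Sen(\Sigma)$ has a model provided that:
\begin{enumerate}
\item $H$ contains $\phi$ or $\neg\phi$, for every $\Sigma$-sentence $\phi$;
\item no finite subset of $H$ derives $\bot$ in $\vdash$ over a finite subsignature of $\Sigma$;
\item every compound member of $H$ has a case included in $H$, with constants of $\Sigma$ as witnesses.
\end{enumerate}
\end{lemma}

\begin{proposition}[Syntactic forcing]\label{prop:syn}
Let $\Gamma$ be $\kappa$-consistent over $\Sigma$. There is a $\kappa$-layered family $W$ on a set $I$ with $|I|\le|\Sigma|+\omega$ such that $\Gamma$ has a model if $W$ has a limit. If $\Sigma$ has no sort or no label, then $\{p(i)\mid p\in W,\ i\in\dom p\}$ is finite for each $i\in I$.
\end{proposition}

\begin{proof}
Put $\Sigma^0=\Sigma$. Obtain $\Sigma^{n+1}$ from $\Sigma^n$ by adding fresh witness constants $C_\psi$ for each compound $\Sigma^n$-sentence $\psi$ that does not yet have them. Call $\psi$ the \emph{owner} of these constants. Let $I_n=\Sen(\Sigma^n)$ and $I=\bigcup_nI_n$. A subset of $I$ is \emph{closed} if it contains the owner of every witness constant occurring in one of its members. The owners needed by a sentence of $I_n$ lie in $I_{n-1}$, where $I_{-1}=\emptyset$. Hence every subset of $I_n$ of cardinality below $\kappa$ is included in a closed one of the same kind.

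Number the cases of each compound sentence by positive integers. For an assignment $p$ on $I$, let $\Sigma_p$ extend $\Sigma$ by all $C_\psi$ with $p(\psi)>0$. Let $\Gamma_p$ consist of:
\begin{itemize}
\item the members of $\Gamma$;
\item each $\phi$ with $p(\phi)>0$ and, if $\phi$ is compound, the members of its case number $p(\phi)$;
\item each $\neg\phi$ with $p(\phi)=0$ and $\phi\in\Sen(\Sigma_p)$.
\end{itemize}
We put $p$ in $W$ if three requirements hold. First, $\dom p$ is closed. Second, whenever $p(\phi)>0$, we have $\phi\in\Sen(\Sigma_p)$, and $p(\phi)$ is the number of a case if $\phi$ is compound and is $1$ otherwise. Third, $\Gamma_p$ is $\kappa$-consistent over $\Sigma_p$.

The empty assignment belongs to $W$. Without sorts or without labels there are no starred sentences, so every list of cases is finite. This gives the last assertion.

\emph{The family is $\kappa$-layered.} Let $p\in W$, and let $J\subseteq I_n$ be closed with $|J|<\kappa$. By induction on $n$, we may assume that $J\cap I_{n-1}\subseteq\dom p$. Put $D=(J\setminus\dom p)\cap\Sen(\Sigma_p)$.

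Apply $(\mathit{Elim}_\kappa)$, with conclusion $\bot$, to $\{\phi\vee\neg\phi\mid\phi\in D\}$. Some selection must preserve consistency, and it accepts or rejects each $\phi\in D$. Apply the rule again, now to the accepted compound sentences. Their witness constants are not in $\Sigma_p$, so we obtain a consistent choice of their cases.

Extend $p$ to $q$ on $\dom p\cup J$ by recording these choices and giving the value $0$ to all other sentences. A sentence of $\dom q$ outside $\Sen(\Sigma_p)$ contains a constant whose owner has $p$-value $0$, so it is also outside $\Sen(\Sigma_q)$. Thus $\Gamma_q$ is precisely the consistent set just obtained, and $q\in W$.

\emph{A limit gives a model.} Let $x$ be a limit. If $E\subseteq I$ is finite and closed and $x\red E\subseteq p\in W$, then a sentence of $E$ lies in $\Sen(\Sigma_x)$ iff it lies in $\Sen(\Sigma_p)$. So $x$ meets the second requirement above, and $\Gamma_x\subseteq\Sen(\Sigma_x)$. We apply Lemma~\ref{lem:term} to $\Gamma_x$.

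Its first hypothesis holds because $x$ is total. Given a finite $\Delta\subseteq\Gamma_x$ over a finite subsignature $\Theta$ of $\Sigma_x$, a large enough $E$ gives $\Delta\subseteq\Gamma_p$ and $\Theta\subseteq\Sigma_p$. This proves the second hypothesis. If $\psi\in\Gamma_x$ is compound, then $x(\psi)>0$, since otherwise $\neg\psi\in\Gamma_x$. This proves the third. The $\Sigma$-reduct of a model of $\Gamma_x$ satisfies $\Gamma$.
\end{proof}

\subsection{From hard families to incompleteness}

In this subsection $\Sigma$ has a sort and a label, $|\Sigma|=\lambda$, and $|I|\le\lambda$.

\begin{lemma}[Encoding]\label{lem:enc}
There are $\Sigma$-sentences $\delta_i$ and $\delta_{i,n}$ ($i\in I$, $n<\omega$) and $\Sigma$-models $\A_x$ ($x\in\omega^I$) such that:
\begin{enumerate}
\item every model of $\delta_i$ satisfies some $\delta_{i,n}$;
\item $\A_x\models\delta_i$, and $\A_x\models\delta_{i,n}$ iff $x(i)=n$;
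\item for every subsignature $\Theta$ with $|\Theta|<\kappa$ there is $J\subseteq I$ with $|J|<\kappa$ such that the reduct $\A_x\red\Theta$ depends only on $x\red J$.
\end{enumerate}
\end{lemma}

\begin{proof}
All carriers of $\A_x$ are $\omega$. By default, each function symbol denotes the constant function $0$, and each label denotes $R=\{(k,k),(k,k+1)\mid k<\omega\}$ on every sort. We alter the default in one of two ways, and define a formula $\eta_i(u,v)$ whose variables have sort $s_i$.

If $|S\times L|=\lambda$, choose distinct pairs $(s_i,\ell_i)$. Interpret $\ell_i$ on $s_i$ as $R$ without the pair $(x(i),x(i)+1)$. Let $\eta_i(u,v)$ say that $u$ has no $\ell_i$-predecessor other than itself and that $v$ has no $\ell_i$-successor other than itself.

Otherwise $|F|=\lambda$. Choose distinct function symbols $\sigma_i$, with result sorts $s_i$, and let all $\ell_i$ be one fixed label. Interpret $\sigma_i$ as the constant function $x(i)$. Let $\eta_i(u,v)$ say that $u$ has no $\ell_i$-predecessor other than itself and that $v$ is a value of $\sigma_i$.

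In both cases the functions are constant and the relations are reflexive, so monotonicity holds. Put
\[
\delta_i=\exists u,v\,\bigl(\eta_i\wedge u\tr{\ell_i^*}v\bigr),\qquad
\delta_{i,n}=\exists u,v\,\Bigl(\eta_i\wedge u\tr{\ell_i^n}v\wedge\bigwedge_{m<n}\neg\bigl(u\tr{\ell_i^m}v\bigr)\Bigr).
\]
Item~1 follows by taking a shortest path. In $\A_x$ the only witnesses for $\delta_i$ are $u=0$ and $v=x(i)$, which gives item~2. For item~3, let $J$ consist of those $i$ whose chosen pair or function symbol lies in $\Theta$.
\end{proof}

For a set $P$ of finite assignments on $I$, define
\[
\Gamma(P)=\{\delta_i\mid i\in I\}\cup\Bigl\{\neg\bigwedge_{i\in\dom q}\delta_{i,q(i)}\Bigm| q\in P\Bigr\}.
\]
Then $\A_x\models\Gamma(P)$ iff $x$ includes no member of $P$. By item~1, any model of $\Gamma(P)$ yields such an $x$.

\begin{proposition}[Incompleteness criterion]\label{prop:inc}
If there is a $\kappa$-hard family $W$ on $I$, then $\vdash^\kappa$ is not complete over $\Sigma$.
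\end{proposition}

\begin{proof}
Let $P$ consist of the finite assignments that are included in no member of $W$. Since $W$ has no limit, $\Gamma(P)$ has no model. To show that it is $\kappa$-consistent, force with $W$ over the universe $V$, larger assignments being stronger. Let $G$ be generic and $x=\bigcup G$. For every $J\subseteq I$ in $V$ of cardinality below $\kappa$, some member of $G$ is defined on all of $J$. Hence $x$ is total and $x\red J\in V$. Also, $x$ includes no member of $P$. Here and below, cardinalities are computed in $V$.

Call a model $\B\in V[G]$ of a signature $\Sigma'\in V$ \emph{local} if $\B\red\Theta\in V$ for every subsignature $\Theta\in V$ of $\Sigma'$ with $|\Theta|<\kappa$. The construction in Lemma~\ref{lem:enc}, carried out in $V[G]$, makes $\A_x$ a local model of $\Gamma(P)$. Local models are closed under reducts along morphisms in $V$, and under expansions by constants whose valuation lies in $V$. The latter include all expansions by finitely many constants, because each carrier belongs to $V$.

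We claim that every derivation in $V$ of $\Gamma\vdash^\kappa_{\Sigma'}\Phi$ is sound for local models, and argue by induction on the derivation. The soundness argument for a rule of $\vdash$ either stays in the given model, passes to a reduct, or expands the model by finitely many constants. It therefore applies to local models.

For $(\mathit{Elim}_\kappa)$, let $\B$ be a local model of $\Gamma$. By the induction hypothesis, $\B\models\Psi$. The symbols of $\Psi$ lie in a subsignature $\Theta\in V$ with $|\Theta|<\kappa$, and $\B\red\Theta\in V$. Satisfaction is absolute between $V$ and $V[G]$. So we can choose \emph{in $V$} a selection $e$ and a valuation of $C_\Psi$ that satisfy $K_e$. The resulting expansion of $\B$ is local, and the premise indexed by $e$ shows that it satisfies $\gamma$. Hence $\B\models\gamma$.

This proves the claim. As $\A_x\not\models\bot$, no derivation in $V$ refutes $\Gamma(P)$.
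\end{proof}

\section{Completeness}\label{sec:comp}

\subsection{Completeness over all signatures}

\begin{theorem}[Completeness]\label{th:complete}
The relation $\vdash^\kappa$ is complete over every $\kappa$-small signature, and over every signature that has no sort or no label. In particular, for all signatures $\Sigma$,
\[
\Gamma\vdash^\infty_\Sigma\phi\quad\text{iff}\quad\Gamma\models_\Sigma\phi .
\]
\end{theorem}

\begin{proof}
Soundness is Proposition~\ref{prop:sound}. Let $\Gamma$ be $\kappa$-consistent, and take $W$ and $I$ from Proposition~\ref{prop:syn}. We must find a limit of $W$.

If $\Sigma$ is $\kappa$-small, so is $I$. Write $I$ as an increasing union of sets $J_n$ of cardinality below $\kappa$. Choose $p_0\subseteq p_1\subseteq\cdots$ in $W$ with $I_n\cap J_n\subseteq\dom p_n$. Then $\bigcup_np_n$ is a limit.

If $\Sigma$ has no sort or no label, the possible values form a product of finite sets. For finite $J\subseteq I$, the points that agree on $J$ with a member of $W$ form a non-empty closed set, which decreases as $J$ grows. Tychonoff's theorem gives a limit.

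Finally, every signature is $\kappa$-small for some $\kappa$.
\end{proof}

For $\kappa=\omega$ this gives a new proof of the completeness theorem of~\cite{HGT}.

\subsection{The exact range of completeness}

Fix $\lambda$, and let $\Omega=\omega^\lambda$ be the product of $\lambda$ discrete copies of $\omega$. It has a base of cardinality $\lambda$. The space is \emph{$[\kappa,\theta]$-compact} if every open cover of cardinality at most $\theta$ has a subcover of cardinality below $\kappa$. We often use the dual form for closed sets. For regular $\theta$, $[\theta,\theta]$-compactness says that every decreasing $\theta$-sequence of non-empty closed sets has a common point. These properties pass to $\omega^I$ whenever $|I|\le\lambda$, since $\omega^I$ is a continuous image of $\Omega$.

\begin{definition}[Covering condition]
$\Cov(\kappa,\lambda)$ holds if $\Omega$ is $[\kappa,\theta]$-compact for every $\theta<\lambda$, and also for $\theta=\lambda$ when $\cf\lambda>\omega$.
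\end{definition}

For $\cf\lambda>\omega$, this says that every open cover has a subcover of cardinality below $\kappa$. The condition holds trivially if $\lambda$ is $\kappa$-small. If $\lambda>\omega$, then $\Cov(\omega_1,\lambda)$ fails, and hence so does $\Cov(\omega,\lambda)$: consider the cover by the sets $\{x\mid x(\alpha)=x(\beta)\}$ for $\alpha<\beta<\omega_1$.

We show that $\Cov(\kappa,\lambda)$ decides the combinatorial question of Section~\ref{sec:forcing}. Both directions use the next lemma, which takes the place of any assumption on cardinal arithmetic.

\begin{lemma}[Covering]\label{lem:cover}
Let $\mu$ be uncountable, and let $\Omega$ be $[\chi^+,\chi^+]$-compact for all cardinals $\chi$ with $\mu\le\chi<\lambda$. Suppose that $\nu=\omega_1$, or that $\nu=\mu$ is regular. Then every set $A$ with $|A|<\lambda$ has a family of at most $|A|^+$ subsets, each of cardinality below $\mu$, such that every subset of $A$ of cardinality below $\nu$ is included in one of them.
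\end{lemma}

We first construct hard families. In the next two proofs, ``hard family'' means a hard family on a set of cardinality at most $\lambda$. We describe that set by listing variables. A variable ranging over $\Omega$ stands for $\lambda$ variables ranging over $\omega$.

\begin{lemma}[Regular cardinals]\label{lem:ladder}
If $\theta\le\lambda$ is regular and uncountable, and $\Omega$ is not $[\theta,\theta]$-compact, then there is a $\theta$-hard family.
\end{lemma}

\begin{proof}
Let $(G_\beta)_{\beta<\theta}$ be a decreasing sequence of non-empty closed sets with empty intersection. For each $\delta<\theta$ of cofinality $\omega$, fix an increasing sequence $(\delta[n])_{n<\omega}$ cofinal in $\delta$. Take variables $y_\alpha\in\Omega$ for $\alpha<\theta$, and $k_\delta\in\omega$ for these $\delta$. The constraint at $\delta$ is
\[
y_{\delta[k_\delta]}\in G_\delta .
\]
No total assignment meets all the constraints. Indeed, choose $f(\alpha)$ with $y_\alpha\notin G_{f(\alpha)}$. The constraint fails at any $\delta$ of cofinality $\omega$ that is closed under $f$.

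Let $W$ consist of the assignments that, for some $\gamma<\theta$, define exactly the $y_\alpha$ with $\alpha<\gamma$ and the $k_\delta$ with $\delta\le\gamma$, and meet the constraints at all $\delta\le\gamma$. Since the $G_\delta$ are closed, a violation is witnessed by finitely many values. So $W$ has no limit.

To extend from $\gamma$ to $\gamma'>\gamma$, give all new $y_\alpha$ a value in $G_{\gamma'}$, and choose the new $k_\delta$ so that $\delta[k_\delta]\ge\gamma$. By regularity, $W$ reaches every set of fewer than $\theta$ variables.
\end{proof}

\begin{proposition}[Hard families]\label{prop:hard}
If $\Cov(\kappa,\lambda)$ fails, there is a $\kappa$-hard family on a set of cardinality at most $\lambda$.
\end{proposition}

\begin{proof}
If $\kappa=\omega$, then $\lambda>\omega$, and we may replace $\kappa$ by $\omega_1$. So assume $\kappa>\omega$. Fix closed sets $G_\beta\subseteq\Omega$ ($\beta<\theta$) with empty intersection, any fewer than $\kappa$ of which have a common point. Here either $\theta<\lambda$, or $\theta=\lambda$ and $\cf\lambda>\omega$.

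Suppose that there is no $\kappa$-hard family. Let $\mu\le\kappa$ be the least uncountable cardinal for which there is no $\mu$-hard family. By Lemma~\ref{lem:ladder}, the hypothesis of Lemma~\ref{lem:cover} holds. Hence there is a family $\mathcal A$ of at most $\lambda$ subsets of $\theta$, each of cardinality below $\mu$, such that every countable subset of $\theta$ is included in one of them. If $\theta=\lambda$, we obtain $\mathcal A$ as the union of such families for all ordinals below $\lambda$.

\emph{Step 1: a family without a limit.} Take variables $y_\alpha\in\Omega$ for $\alpha<\theta$, and $r_{a,\alpha}\in\omega$ for $\alpha\in a\in\mathcal A$. Impose the constraints
\begin{equation}\label{eq:rank}
y_\alpha\notin G_\beta\ \text{ implies }\ r_{a,\beta}<r_{a,\alpha}\qquad(\alpha,\beta\in a\in\mathcal A).
\end{equation}
No total assignment meets them. Indeed, choose $\alpha_0,\alpha_1,\dots$ with $y_{\alpha_n}\notin G_{\alpha_{n+1}}$, and a set $a\in\mathcal A$ containing all $\alpha_n$. Then the numbers $r_{a,\alpha_n}$ decrease strictly.

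A member of $W$ is specified by the following data:
\begin{itemize}
\item a set $A\subseteq\theta$ with $|A|<\kappa$, and a bounded function $h\colon A\to\omega$;
\item values $y_\alpha\in\Omega$ for $\alpha\in A$, such that $y_\alpha\notin G_\beta$ implies $h(\alpha)<h(\beta)$ for $\alpha,\beta\in A$;
\item a family $\mathcal B\subseteq\mathcal A$ of subsets of $A$ and, for each $a\in\mathcal B$, an integer $N_a$ bounding $h$ on $a$.
\end{itemize}
It assigns the given values to these $y_\alpha$, and the value $N_a-h(\alpha)$ to $r_{a,\alpha}$ for $\alpha\in a\in\mathcal B$. A violation of~\eqref{eq:rank} is witnessed by finitely many values, and no member of $W$ contains such a witness. So $W$ has no limit.

Let $J$ be a set of fewer than $\kappa$ variables such that the sets $a$ mentioned in $J$ have a union of cardinality below $\kappa$. We check that $W$ reaches $J$. Enlarge $A$ to a set $A'$, of cardinality below $\kappa$, that includes this union and all indices $\alpha$ mentioned in $J$. Choose $z\in\bigcap_{\beta\in A'}G_\beta$ and an integer $N$ above all values of $h$. Put $y_\alpha=z$ and $h(\alpha)=N$ for $\alpha\in A'\setminus A$. Add the mentioned sets $a$ to $\mathcal B$, with $N_a=N$ for the new ones. If now $y_\alpha\notin G_\beta$ with $\alpha,\beta\in A'$, then $\alpha\in A$, and $h(\alpha)<h(\beta)$ whether $\beta$ is old or new.

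If $\mu<\kappa$ or $\kappa$ is regular, every set of fewer than $\kappa$ variables qualifies as $J$. Then $W$ is $\kappa$-hard, a contradiction.

\emph{Step 2: the case where $\mu=\kappa$ is singular.} Let $I$ be the set of variables of Step~1. Give $r_{a,\alpha}$ the weight $|a|+\omega$, and all other variables the weight $\omega$. For infinite $\tau<\kappa$, Step~1 shows that $W$ reaches every set of at most $\tau$ variables of weight at most $\tau$.

By the minimality of $\mu$, for each $i\in I$ there is a $w(i)^+$-hard family $W_i$ on a set $V_i$, where $w(i)$ is the weight of $i$. We use $W_i$ to delay revealing the value of $i$. The new variables are the pairs $(i,v)$ with $v\in V_i$. For $p\in W$ and $(p_i)_{i\in I}\in\prod_iW_i$, form the assignment
\[
(i,v)\longmapsto
\begin{cases}
2p_i(v)&\text{if }v\in\dom p_i,\\
2p(i)+1&\text{if }v\notin\dom p_i\text{ and }i\in\dom p .
\end{cases}
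\]
Let $W'$ be the set of all these assignments.

Suppose that $x'$ is a limit of $W'$. For each $i$, some $x'(i,v)$ is odd, since otherwise halving would give a limit of $W_i$. Choose one such value and write it as $2x(i)+1$. Then $x$ is a limit of $W$, which is impossible.

Now let $J$ consist of at most $\tau$ new variables, where $\omega\le\tau<\kappa$. For each mentioned $i\notin\dom p$ with $w(i)>\tau$, extend $p_i$ to all $v$ with $(i,v)\in J$. Then extend $p$ to all mentioned $i$ with $w(i)\le\tau$. The resulting member of $W'$ extends the original one and is defined on $J$. Thus $W'$ is $\kappa$-hard, again a contradiction.
\end{proof}

For the converse, the delicate case is $\cf\lambda=\omega$, where we have no information about covers of cardinality $\lambda$. We build the limit one layer at a time, much as one builds an iterated ultrapower. The following consequence of Lemma~\ref{lem:cover} keeps the number of coordinates at most $\lambda$.

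\begin{lemma}[Test families]\label{lem:test}
Let $\lambda>\cf\lambda=\omega$, and suppose that the least $\kappa$ satisfying $\Cov(\kappa,\lambda)$ is below $\lambda$. Every non-empty set $A$ with $|A|<\lambda$ has a family $\mathcal T$ of at most $\lambda$ subsets, each of cardinality below this $\kappa$, with the following property. Closed sets $G_i\subseteq\Omega$ ($i\in A$) have a common point provided that $\bigcap_{i\in J}G_i\ne\emptyset$ for all $J\in\mathcal T$.
\end{lemma}

\begin{proposition}[Existence of limits]\label{prop:limit}
If $\Cov(\kappa,\lambda)$ holds, every $\kappa$-layered family $W$ on a set $I$ with $|I|\le\lambda$ has a limit.
\end{proposition}

\begin{proof}
If $I$ is $\kappa$-small, argue as in Theorem~\ref{th:complete}. Otherwise $\omega<\kappa\le\lambda$.

Suppose that $\cf\lambda>\omega$ and that $W$ has no limit. The finite assignments included in no member of $W$ then define an open cover of $\omega^I$. A subcover of cardinality below $\kappa$ mentions a set $J$ of fewer than $\kappa$ variables. Choose a chain $(p_n)$ in $W$ with $J\cap I_n\subseteq\dom p_n$. A total extension of $\bigcup_np_n$ lies outside this subcover, a contradiction.

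Suppose now that $\cf\lambda=\omega$, so that $\kappa<\lambda$. We may decrease $\kappa$ to the least cardinal satisfying $\Cov(\kappa,\lambda)$. By shrinking and renumbering the layers, we may also assume that $0<|I_n|<\lambda$. Let $\mathcal T_n$ be a test family for $I_n$, and put $Z=\prod_n\mathcal T_n$. For each finite sequence $t=(J_0,\dots,J_n)$ with $J_k\in\mathcal T_k$, choose $p_t\in W$ with $J_n\subseteq\dom p_t$, in such a way that $p_t$ increases as $t$ is extended. For $i\in I_n$, define $f_{n,i}\colon Z\to\omega$ by
\[
f_{n,i}(z)=\begin{cases}p_{z\red(n+1)}(i)+1&\text{if }i\in z(n),\\0&\text{otherwise.}\end{cases}
\]

For $f\colon Z\to\omega$ and $J\in\mathcal T_n$, let $f^{n,J}(z)$ be the value of $f$ after the $n$th entry of $z$ is replaced by $J$. Let $\mathcal F$ be the closure of the set of all $f_{n,i}$ under these operations. Then $|\mathcal F|\le\lambda$, and $\mathcal F=\bigcup_n\mathcal F_n$, where $\mathcal F_n$ consists of the members that depend only on $z\red n$. Let $Y\subseteq\omega^{\mathcal F}$ be the closure of the set of points $(f(z))_{f\in\mathcal F}$, for $z\in Z$.

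For $y\in Y$, define $y^{n,J}(f)=y(f^{n,J})$. This point has three properties.
\begin{itemize}
\item It belongs to $Y$, because $y\mapsto y^{n,J}$ is continuous and preserves the set of points arising from $Z$.
\item It agrees with $y$ on $\mathcal F_n$, because $f^{n,J}=f$ for $f\in\mathcal F_n$.
\item It is positive at $f_{n,i}$ for all $i\in J$, because $f_{n,i}^{n,J}$ is then positive everywhere.
\end{itemize}

Choose $y_0\in Y$. Given $y_n\in Y$, consider the closed sets
\[
G_i=\{y\in Y\mid y\red\mathcal F_n=y_n\red\mathcal F_n\text{ and }y(f_{n,i})>0\}\qquad(i\in I_n).
\]
For $J\in\mathcal T_n$, the point $y_n^{n,J}$ belongs to $\bigcap_{i\in J}G_i$. Applying Lemma~\ref{lem:test} to their preimages in $\Omega$, we find a common point $y_{n+1}$ of all the $G_i$.

Each coordinate of $y_n$ is eventually constant, so the sequence converges to some $y\in Y$. Since $f_{n,i}\in\mathcal F_{n+1}$, all the values $y(f_{n,i})$ are positive. Put $x(i)=y(f_{n,i})-1$, where $n$ is least with $i\in I_n$. For a finite $E\subseteq I$, some $z\in Z$ agrees with $y$ on the functions used to define $x\red E$. Then $x\red E\subseteq p_{z\red m}$ for large $m$. Hence $x$ is a limit.
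\end{proof}

\begin{theorem}[Exact range of completeness]\label{th:exact}
Let $\Sigma$ be a signature of infinite cardinality $\lambda$ with at least one sort and one label. For every infinite cardinal $\kappa$, the following are equivalent:
\begin{enumerate}
\item $\Gamma\vdash^\kappa_\Sigma\phi$ iff $\Gamma\models_\Sigma\phi$, for all $\Gamma$ and $\phi$;
\item $\Cov(\kappa,\lambda)$ holds.
\end{enumerate}
The second statement implies the first for every signature of cardinality at most $\lambda$.
\end{theorem}

\begin{proof}
If $\Cov(\kappa,\lambda)$ holds, every $\kappa$-consistent set has a model by Propositions~\ref{prop:syn} and~\ref{prop:limit}. If it fails, Propositions~\ref{prop:hard} and~\ref{prop:inc} give incompleteness.
\end{proof}

The signatures not covered by this equivalence are finite or lack sorts or labels. For these, every $\vdash^\kappa$ is complete by Theorem~\ref{th:complete}.

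\begin{corollary}[Optimality]\label{cor:small}
Suppose that no cardinal $\le\kappa$ is weakly inaccessible. Then $\vdash^\kappa$ is complete over $\Sigma$ if and only if $\Sigma$ is $\kappa$-small, has no sort, or has no label.
\end{corollary}

\begin{proof}
One direction is Theorem~\ref{th:complete}. For the other, let $\theta$ be the least cardinal that is not $\kappa$-small, and let $\lambda=|\Sigma|\ge\theta$. Then $\theta\in\{\kappa,\kappa^+\}$ and $\cf\theta>\omega$. Mycielski's theorem~\cite{Myc} states that, for every infinite $\theta$ below the first weakly inaccessible cardinal, $\omega^\theta$ has an open cover with no subcover of cardinality below $\theta$. The cover may be taken to have cardinality $\theta$. Pulling it back to $\Omega$ shows that $\Cov(\kappa,\lambda)$ fails.
\end{proof}

For example, a signature of cardinality $\aleph_1$ with a sort and a label requires $\aleph_1$ simultaneous eliminations. For a signature of cardinality $\aleph_\omega$, it suffices that each step perform fewer than $\aleph_\omega$. Together with Mycielski's theorem, the latter example shows that the clause on countable cofinality in $\Cov(\kappa,\lambda)$ cannot be dropped.

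An uncountable cardinal $\kappa$ is \emph{$\omega_1$-strongly compact} if every $\kappa$-complete filter extends to a countably complete ultrafilter. We use three facts due to Bagaria and Magidor~\cite{BM}, which are also recalled in~\cite{Usu}. First, this property holds iff for every $\lambda\ge\kappa$ there is a countably complete ultrafilter on $[\lambda]^{<\kappa}$ containing all the sets $\{a\mid\alpha\in a\}$. Second, it holds iff every open cover of a product of Lindel\"of spaces has a subcover of cardinality below $\kappa$. Third, it implies that some cardinal $\le\kappa$ is measurable.

\begin{corollary}[Uniform bounds]\label{cor:global}
The relation $\vdash^\kappa$ is complete over all signatures if and only if $\kappa$ is $\omega_1$-strongly compact. Moreover, suppose that in some sound and complete calculus for $\TA$ every consequence follows from fewer than $\kappa$ of its hypotheses. Then $\kappa$ is $\omega_1$-strongly compact.
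\end{corollary}

\begin{proof}
Let $(*)$ say that every open cover of every power of $\omega$ has a subcover of cardinality below $\kappa$. By Theorem~\ref{th:exact}, $(*)$ is equivalent to completeness over all signatures, since every cardinal lies below one of uncountable cofinality. The second fact above shows that $\omega_1$-strong compactness implies $(*)$.

The converse is the standard ultrafilter argument. Assume $(*)$, so that $\kappa>\omega$, and put $Z=[\lambda]^{<\kappa}$. Map each $a\in Z$ to the point $(f(a))_{f\colon Z\to\omega}$, and let $G_\alpha$ be the closure of the image of $\{a\mid\alpha\in a\}$. Any fewer than $\kappa$ of these sets meet, so they have a common point $y$. The subsets of $Z$ whose characteristic function has $y$-value $1$ form an ultrafilter containing every $\{a\mid\alpha\in a\}$. It contains the fibre $f^{-1}(y(f))$ of every $f\colon Z\to\omega$, so it is countably complete.

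For the last assertion, let $P$ be a set of finite assignments whose basic open sets cover $\omega^\lambda$. Then $\Gamma(P)\models\bot$. By assumption, $\Gamma(P_0)\models\bot$ for some $P_0\subseteq P$ with $|P_0|<\kappa$. By Lemma~\ref{lem:enc}, $P_0$ defines a subcover. Hence $(*)$ holds.
\end{proof}

\section{Conclusions}

One additional rule makes the calculus of~\cite{HGT} complete over all signatures. The number of sentences that this rule must treat at once is determined, for every signature, by the covering properties of a power of $\omega$. In particular, the countability hypothesis of the original theorem is the first instance of a general one: being a countable union of sets that the calculus can analyse in a single step.

Unless there is a measurable cardinal, no complete calculus can bound the number of hypotheses used in its derivations. The unbounded size of the new rule is therefore forced by the logic. We have not considered the constructor-based and finite semantics of~\cite{HG}, and it would be interesting to know whether the same threshold governs them.

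\appendix

\section{Proofs for Sections~\ref{sec:ent} and~\ref{sec:forcing}}

\begin{proof}[Proof of Proposition~\ref{prop:sound}]
Suppose that a model satisfies $\Gamma$ and $\Psi$. Choose a true case and witnesses for each $\psi\in\Psi$. Since the sets $C_\psi$ are disjoint, these choices define a single expansion, which satisfies $\Gamma\cup K_e$ for some selection $e$. The corresponding premise gives $\gamma$. Thus the new rule is sound.

We derive the finite instances of the rule in $\vdash$ by induction on $|\Psi|$. The empty instance is trivial. For a single sentence, use its elimination rule, after renaming the witness constants by translation. In the existential case, follow this by a cut.

Now let $\Psi=\Psi'\cup\{\psi\}$ with $\psi\notin\Psi'$. For each selection $e'$ for $\Psi'$, translation and weakening give $\Gamma\cup K_{e'}\vdash_{\Sigma[C_{\Psi'}]}\psi$. Eliminating $\psi$ gives $\Gamma\cup K_{e'}\vdash_{\Sigma[C_{\Psi'}]}\gamma$. The induction hypothesis for $\Psi'$ yields $\Gamma\vdash_\Sigma\gamma$.
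\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:term}]
By the first two hypotheses, $H$ contains exactly one of $\phi$ and $\neg\phi$. It also contains every sentence derivable from a finite subset of $H$ over a finite subsignature. In particular, it is closed under the basic rules and the introduction rules.

Identify ground terms $t$ and $u$ when $(t=u)\in H$, and relate their classes by $\ell$ when $(t\tr{\ell}u)\in H$. By the basic rules, this defines a model $\A$ in which the monotonic symbols preserve transitions. A sort without ground terms has an empty carrier. We show that $\A\models\phi$ iff $\phi\in H$.

This holds for equations and for transitions by labels. For other transitions, use induction on the action. If $\A$ satisfies a transition by $a;b$, the intermediate state is the class of a ground term, so the induction hypothesis and the introduction rule put the transition in $H$. The converse follows from the third hypothesis. Union is treated in the same way. For $a^*$, first obtain the claim for all $a^n$ by induction on $n$, using the argument for composition. Then use the introduction rule and the third hypothesis.

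Finally, use induction on the nesting depth of connectives and quantifiers, which substitution does not increase. Negation was dealt with above. For disjunctions and existential sentences, one direction is the third hypothesis. The other is the introduction rule, since every element of $\A$ is the class of a ground term.
\end{proof}

\section{Proofs for Section~\ref{sec:comp}}

The proof of Lemma~\ref{lem:cover} rests on the following observation. Its construction is related to Shelah's almost free families of countable sets~\cite{She}.

\begin{lemma}\label{lem:catch}
Let $\omega=\cf\chi<\chi<\lambda$, let $\Omega$ be $[\chi^+,\chi^+]$-compact, and let $|B|\le\chi$. There is a family of at most $\chi^+$ subsets of $B$, each of cardinality below $\chi$, such that every infinite subset of $B$ meets one of them in an infinite set.
\end{lemma}

\begin{proof}
Suppose not. Partition each $\beta<\chi^+$ into sets $K(n,\beta)$, for $n<\omega$, of cardinality below $\chi$. Recursively choose countably infinite sets $b_\xi\subseteq B$, for $\xi<\chi^+$, such that $b_\xi$ has finite intersection with each of the sets
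\[
\bigcup\{b_\eta\mid\eta\in K(n,\beta)\cap\xi\}\qquad(n<\omega,\ \beta<\chi^+).
\]
This is possible by our supposition, since there are at most $\chi^+$ of these sets and each has cardinality below $\chi$.

The product $\prod_{\xi<\chi^+}(\omega\times b_\xi)$ of discrete spaces is homeomorphic to $\omega^{\chi^+}$. Let $G_\beta$ consist of its points that are injective on $\beta$. These sets are closed and decreasing. Each is non-empty: give $\xi\in K(n,\beta)$ a value $(n,d)$, where $d\in b_\xi$ belongs to no $b_\eta$ with $\eta\in K(n,\beta)\cap\xi$. A common point of all the $G_\beta$ would be an injection of $\chi^+$ into $\omega\times B$, which is impossible. This contradicts $[\chi^+,\chi^+]$-compactness.
\end{proof}

We also use Shelah's representation theorem (\cite[Chapter~II]{She}; see also~\cite{AM}), in the following form. If $\chi$ is singular and $\rho=\cf\chi>\omega$, there are a continuous increasing sequence of cardinals $(\chi_i)_{i<\rho}$ cofinal in $\chi$ and functions $g_\xi\in\prod_{i<\rho}\chi_i^+$, for $\xi<\chi^+$, such that every member of this product is eventually dominated by some $g_\xi$.

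\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Call a family as in the statement \emph{adequate} for $A$. We use induction on $\chi=|A|$, and take $A=\chi$. If $\chi<\mu$, the family $\{A\}$ is adequate. So let $\chi\ge\mu$. It suffices to find at most $\chi^+$ subsets of $\chi$, each of cardinality below $\chi$, such that every $J\subseteq\chi$ with $|J|<\nu$ is included in one of them. The union of adequate families for these subsets is then adequate for $\chi$.

\emph{Case $\cf\chi\ge\nu$.} Take the ordinals below $\chi$.

\emph{Case $\cf\chi=\omega$.} If $\nu=\omega_1$, let $\mathcal B$ consist of the finite subsets of $\chi$. Otherwise $\nu=\mu$ is regular, so $\mu<\chi$, and we let $\mathcal B$ be the union of adequate families for the ordinals below $\chi$. In both cases $|\mathcal B|\le\chi$, and the cardinalities of the members of $\mathcal B$ are bounded below $\chi$. Moreover, every $J$ is an increasing union of sets $J_n$ with $J_n\subseteq B_n$ for some $B_n\in\mathcal B$.

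Apply Lemma~\ref{lem:catch} to the set $\mathcal B$, obtaining a family $\mathcal D$. Either one set occurs infinitely often among the $B_n$, and then it includes $J$, or some $D\in\mathcal D$ contains infinitely many $B_n$, and then $J\subseteq\bigcup D$. So the members of $\mathcal B$, together with the sets $\bigcup D$ for $D\in\mathcal D$, are as required.

\emph{Case $\omega<\rho=\cf\chi<\nu$.} Here $\nu=\mu$ is regular and $\mu<\chi$. Take $(\chi_i)$ and $(g_\xi)$ from the representation theorem, discarding an initial segment so that $\chi_0\ge\mu$. List an adequate family for $\chi_i$ as $(B_{i,\zeta})_{\zeta<\chi_i^+}$, and fix surjections $e_{\xi,i}\colon\chi_i\to g_\xi(i)+1$. For $\xi<\chi^+$ and $k<\rho$, put
\[
E_{\xi,k}=\bigcup\{B_{i,e_{\xi,i}(\zeta)}\mid k\le i<\rho,\ \zeta<\chi_k\}.
\]
There are at most $\chi^+$ such sets, and $|E_{\xi,k}|\le\chi_k<\chi$.

Given $J$, choose $f(i)<\chi_i^+$ with $J\cap\chi_i\subseteq B_{i,f(i)}$, and choose $\xi$ such that $g_\xi$ eventually dominates $f$. For all large $i$, write $f(i)=e_{\xi,i}(h(i))$ with $h(i)<\chi_i$. By continuity of $(\chi_i)$ and Fodor's lemma, there is $k<\rho$ such that $h(i)<\chi_k$ for unboundedly many $i$. Hence $J\subseteq E_{\xi,k}$.
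\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:test}]
We have $\omega<\kappa<\lambda$, and $\lambda$ is a limit cardinal. So $\Cov(\kappa,\lambda)$ implies the hypothesis of Lemma~\ref{lem:cover} for both $\mu=\kappa$ and $\mu=\kappa^+$.

If $\kappa$ is regular, take $\mathcal T$ from that lemma with $\nu=\mu=\kappa$. If the subfamilies indexed by members of $\mathcal T$ have common points, so do all subfamilies of cardinality below $\kappa$. Then $\Cov(\kappa,\lambda)$ applies.

Let $\kappa$ be singular, and let $(\kappa_\xi)_{\xi<\rho}$ be an increasing sequence of infinite cardinals cofinal in $\kappa$, where $\rho=\cf\kappa$. We claim that $\Omega$ is $[\rho,\rho]$-compact. Otherwise there is an increasing cover $(O_\xi)_{\xi<\rho}$ of $\Omega$ by proper open subsets. By the minimality of $\kappa$, for each $\xi$ there is an open cover $\mathcal U_\xi$ of cardinality below $\lambda$ with no subcover of cardinality below $\kappa_\xi$. By $\Cov(\kappa,\lambda)$, we may assume that $|\mathcal U_\xi|<\kappa$. The sets
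\[
\{(x,y)\in\Omega\times\Omega^\rho\mid x\in O_\xi,\ y_\xi\in U\}\qquad(\xi<\rho,\ U\in\mathcal U_\xi)
\]
form an open cover, of cardinality at most $\kappa$, of a space homeomorphic to $\Omega$. A subfamily of cardinality below $\kappa_\eta$ does not cover this space: choose $x\notin O_\eta$ and, for each $\xi>\eta$, choose $y_\xi$ outside all the sets $U$ that the subfamily uses at $\xi$. This contradicts $\Cov(\kappa,\lambda)$ and proves the claim.

Now apply Lemma~\ref{lem:cover} with $\nu=\mu=\kappa^+$. Write each member $B$ of the resulting family as an increasing union of $\rho$ sets of cardinality below $\kappa$, and let $\mathcal T$ consist of all these sets. Suppose that $\bigcap_{i\in J}G_i\ne\emptyset$ for every $J\in\mathcal T$. By the claim, $\bigcap_{i\in B}G_i\ne\emptyset$ for every $B$. Thus any at most $\kappa$ of the $G_i$ have a common point, and $\Cov(\kappa,\lambda)$ gives a common point of all of them.
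\end{proof}

\end{document}
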